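\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Map}{{\rm Map}}

\title{Gauge groups over five-manifolds with cyclic fundamental group:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang stated a product decomposition of the double loop spaces of gauge groups over closed $5$-manifolds with cyclic fundamental group of order prime to $6$. We show that the statement is false in general, already for $SU(5)$-bundles over a lens space. It becomes true, under the same hypotheses and without looping, once the product of two of its factors is twisted by a Samelson product. The proof cuts the manifold along a tube around a circle and writes down the equivalence as a pointwise product of three maps. Huang's formula follows whenever the twisting vanishes.
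\end{abstract}

\noindent\textbf{Keywords:} gauge group, $5$-manifold, homotopy decomposition, Samelson product

\noindent\textbf{MSC:} primary 55P15, 54C35; secondary 55Q15, 57R19

\section{Introduction}

Simply connected closed $5$-manifolds were classified by Barden \cite{Barden}, but little of that picture survives in the presence of a fundamental group. Gauge groups can be more accessible than the manifolds themselves. In dimension four, Theriault \cite{Th10} and So \cite{So} decomposed them by splitting the suspension of the base. Huang \cite{Huang} took up the same programme in dimension five.

We fix the following notation. The manifold $M$ is closed, connected, oriented and $5$-dimensional, with
\[
\pi_1(M)\cong\Z/c\quad(c\geq 3\ \text{odd}),\qquad H_2(M;\Z)\cong\Z^{m-1}.
\]
The Lie group $G$ is compact, simple and simply connected, and $\pi_4(G)=0$. Principal $G$-bundles over $M$, and over the Moore space $P^4(c)=S^3\cup_ce^4$, are classified by an integer $k$ modulo $c$. Their gauge groups are $\G_k(M)$ and $\G_k(P^4(c))$. We write $G\{c\}$ for the homotopy fibre of the $c$-th power map of $G$, and identify $\Omega G\{c\}$ with $\Map^*(P^2(c),G)$. To treat spin and non-spin manifolds together, put
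\[
(A,s)=\begin{cases}(S^4,\ m-1)&\text{if $M$ is spin,}\\ (\CP^2,\ m-2)&\text{if $M$ is not spin,}\end{cases}
\]
and let $\kappa\colon A\to S^4$ be the identity or the pinch map respectively.

The main theorem of \cite{Huang}, Theorem 1.1 there, asserts that if $c$ is prime to $6$,\footnote{The hypothesis is printed as $6\nmid c$, but the proof in \cite{Huang} uses both $2\nmid c$ and $3\nmid c$. Even $c$ cannot be intended, since $\mathbb{R}P^5$ is non-spin with $m=1$. We treat all odd $c$.} then for every $k$
\begin{equation}\label{claim}
\Omega^2\G_k(M)\simeq\Omega^2\Pi_k,
\end{equation}
where
\[
\Pi_k=\G_k(P^4(c))\times\Omega G\{c\}\times\Omega\Map^*(A,G)\times(\Omega^2G)^{m-1}\times(\Omega^3G)^s.
\]
\emph{This assertion is false in general} (Theorem \ref{intro-false}), so it cannot be proved in the form stated. We prove instead a corrected formula for the same manifolds, groups and bundles.

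Let $\epsilon\colon S^3\to G$ be a based map representing $k\in\Z=\pi_3(G)$, and define
\[
\partial_k\colon G\to\Omega^3G,\qquad \partial_k(g)(x)=\epsilon(x)\,g\,\epsilon(x)^{-1}g^{-1}.
\]
This is the adjoint of the Samelson product $\langle\epsilon,{\rm id}_G\rangle$, and $\partial_k\simeq k\partial_1$. Let $F_k(A)$ be the homotopy fibre of the composite
\begin{equation}\label{twist}
\Omega G\{c\}\longrightarrow\Omega G\xrightarrow{\ \Omega\partial_k\ }\Omega^4G\xrightarrow{\ \kappa^*\ }\Map^*(A,G),
\end{equation}
whose first map is restriction to $S^1\subset P^2(c)$. Thus $F_k(A)$ fibres over $\Omega G\{c\}$ with fibre $\Omega\Map^*(A,G)$. The correction consists in using it in place of the product of these two spaces.

\begin{theorem}[Theorems \ref{main} and \ref{odd}]\label{intro-main}
Let $c$ be prime to $6$. For every integer $k$ the following hold:
\begin{itemize}
\item if $M$ is spin, then
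\[
\G_k(M)\simeq\G_k(P^4(c))\times F_k(S^4)\times(\Omega^2G)^{m-1}\times(\Omega^3G)^{m-1};
\]
\item if $M$ is not spin, then
\[
\G_k(M)\simeq\G_k(P^4(c))\times F_k(\CP^2)\times(\Omega^2G)^{m-1}\times(\Omega^3G)^{m-2}.
\]
\end{itemize}
For arbitrary odd $c$ these equivalences hold after looping once.
\end{theorem}

By Lang \cite{Lang}, $\partial_1$ is, up to sign, the connecting map that governs gauge groups over $S^4$. Its order $N$ is finite and depends only on $G$. For example, $N=24$ for $SU(3)$ \cite{HK} and $N=120$ for $SU(5)$ \cite{Th15}.

\begin{corollary}[Corollary \ref{untwisted}]\label{intro-cor}
If $\gcd(N,c)$ divides $k$, then \eqref{claim} holds. It already holds after one looping, and without looping if $c$ is prime to $6$. In particular, \eqref{claim} holds for all $k$ when $c$ is prime to $N$.
\end{corollary}

Some condition of this kind is necessary.

\begin{theorem}[Theorem \ref{false}]\label{intro-false}
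Let $p\geq5$ be a prime dividing $c$ but not $k$, and let $G=SU(p)$. Then \eqref{claim} fails for every $M$, spin or not.
\end{theorem}

So, for $c$ prime to $6$, formula \eqref{claim} is always right for $SU(3)$, and it is right for $SU(5)$ exactly when $\gcd(5,c)$ divides $k$.

The argument of \cite{Huang} splits $\Sigma^3M$ by computing homotopy groups of Moore spaces up to $\pi_7(P^5(c))$, and uses an $EHP$ sequence and a secondary operation. Li and Zhu \cite{LZ} later split $\Sigma M$ for a larger class of manifolds, and $\Sigma^2M$ when $H_1(M)$ has $3$-torsion. They use homology decompositions and the Cohen--Moore--Neisendorfer splittings. Amelotte, Cutler and So \cite{ACS} treated torsion free $H_1$. The step that breaks down in \cite{Huang} is the passage from a suspension splitting to the gauge group (Remark \ref{gap}).

We do not use these splittings, and we compute no homotopy groups of Moore spaces. We remove a tube around a circle from $M$ and construct three maps out of the complement with prescribed boundary values. Formula \eqref{Theta} multiplies them together. The statements of Lemmas \ref{spheres}, \ref{moore} and \ref{moore3} can also be read off from \cite{LZ}; we give direct proofs. The telescope in Lemma \ref{moore} is the standard device for splitting $\Sigma K(\Z/c,1)$, a splitting due to Holzsager \cite{Holzsager}. Clutching descriptions of gauge groups are classical over spheres (see \cite{Wockel}), and framed submanifolds were applied to the cohomotopy of spin $5$-manifolds in \cite{Konstantis}. The use of the Wu formula follows \cite{Huang}.

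Section \ref{s-model} sets up the clutching model and the first map. Section \ref{s-maps} constructs the other two. Section \ref{s-main} proves the decomposition for $c$ prime to $6$, and Section \ref{s-odd} extends it to odd $c$. Section \ref{s-compare} proves Corollary \ref{intro-cor} and Theorem \ref{intro-false}.

Coefficients are integral unless shown. Loop spaces and mapping spaces include all their components. We write $\eta$ and $\eta^2$ for the nonzero elements of $\pi_4(S^3)\cong\Z/2$ and $\pi_5(S^3)\cong\Z/2$.

\section{Bundles clutched along a circle and their gauge groups}\label{s-model}

This section describes the two gauge groups as spaces of $G$-valued functions. Poincar\'e duality gives
\[
H^1(M)=0,\quad H^2(M)\cong\Z/c\oplus\Z^{m-1},\quad H^3(M)\cong\Z^{m-1},\quad H^4(M)\cong\Z/c,
\]
and $H^4(M;\Z/2)=0$. The last group contains the only obstruction to smoothing a closed $5$-manifold \cite{KS}, so we may take $M$ to be smooth. The only nonzero homotopy group of $BG$ in degrees at most $5$ is $\pi_4=\Z$. Hence $G$-bundles over complexes of dimension at most $5$ are classified by $H^4$.

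Fix any identification $H^4(M)=\Z/c$, and an embedded circle Poincar\'e dual to $1$. It generates $H_1(M)$. Let $T\cong S^1\times D^4$ be a tubular neighbourhood and $W$ the closure of its complement:
\[
M=T\cup W,\qquad \partial W=S^1\times S^3,\qquad \widehat W:=W/\partial W=M/T.
\]
The basepoint is $(*,*)\in\partial W$. A compact connected $5$-manifold with nonempty boundary has the homotopy type of a $4$-complex. So any finite list of classes in $H^3(W)$ is induced by a map from $W$ to a wedge of $3$-spheres.

Similarly, write $P^4(c)=D^4\cup U$, where $U\supset\partial D^4=S^3$ is the mapping cylinder of the power map $c\colon S^3\to S^3$.

\begin{lemma}\label{q}
For a suitable framing of $T$, the projection $T\to D^4$ extends to a map $q\colon M\to P^4(c)$ with $q(W)\subset U$. This map sends the standard generator of $H^4(P^4(c))$ to $1\in H^4(M)$.
\end{lemma}

\begin{proof}
In the exact sequence $H^3(W)\to H^4(M,W)=\Z\to H^4(M)=\Z/c$, the first map is evaluation on the meridian $S^3$, and the second sends the Thom class to $1$. So some map $w\colon W\to S^3$ has degree $c$ on the meridian.

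The group $[S^1\times S^3,S^3]$ is $\pi_3(S^3)\oplus\pi_4(S^3)=\Z\oplus\Z/2$. Its two elements of degree one are the projections given by the two framings of $T$, because $J\colon\pi_1(SO(3))\to\pi_4(S^3)$ is an isomorphism. As $c$ is odd, their $c$-th powers are the two elements of degree $c$. Thus $w|_{\partial W}\simeq c\circ{\rm pr}$ for one of the framings. By homotopy extension, ${\rm pr}\colon\partial W\to S^3\subset U$ then extends over $W$. The resulting $q$ pulls the generator of $H^4(P^4(c),U)$ back to the Thom class, which gives the last assertion.
\end{proof}

The bundle of class $k$ over $P^4(c)$ is obtained by clutching trivial bundles over $D^4$ and $U$ by $\epsilon$. Its pullback along $q$ has class $k$ and is clutched by $(t,x)\mapsto\epsilon(x)$. Put $\mathcal LG=\Map(S^1,G)$ and
\begin{align*}
\Gamma_M&=\{f\colon W\to G\mid f(t,x)=\epsilon(x)f(t,*)\epsilon(x)^{-1}\text{ for }(t,x)\in\partial W\},\\
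\Gamma_P&=\{g\colon U\to G\mid g(x)=\epsilon(x)g(*)\epsilon(x)^{-1}\text{ for }x\in S^3\}.
\end{align*}

\begin{lemma}\label{model}
We have $\G_k(M)\simeq\Gamma_M$ and $\G_k(P^4(c))\simeq\Gamma_P$. The maps $f\mapsto f(-,*)$ and $g\mapsto g(*)$ give fibrations
\[
\Map^*(\widehat W,G)\to\Gamma_M\to\mathcal LG,\qquad \Map^*(U/S^3,G)\to\Gamma_P\to G.
\]
\end{lemma}

\begin{proof}
A gauge transformation over $M$ is a pair of maps $a\colon T\to G$ and $f\colon W\to G$ with $f=\epsilon a\epsilon^{-1}$ on $\partial W$. The projection $(a,f)\mapsto a$ is a fibration, being a pullback of the restriction $\Map(W,G)\to\Map(\partial W,G)$. The maps $a$ that depend only on $t\in S^1$ form a deformation retract $\mathcal LG$ of its base. The part of the total space over $\mathcal LG$ is $\Gamma_M$, and the fibre over $a=1$ consists of the maps $f$ with $f|_{\partial W}=1$. The same argument applies to $D^4\cup U$.
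\end{proof}

\section{Maps out of the complement of the tube}\label{s-maps}

The map $q$ accounts for $H^4(\widehat W)$. We now construct a map $\rho$ accounting for degrees $3$ and $5$, and a map $r$ accounting for degree $2$. They involve the pairs
\[
Z=(S^4\cup_\kappa CA)\vee\bigvee_{s}S^3\ \supset\ S^4,\qquad Y=P^2(c)\vee\bigvee_{m-1}S^2\ \supset\ S^1.
\]

\subsection{Degrees three and five}

On $H^3(M;\Z/2)=H^3(M)\otimes\Z/2$, the operation $Sq^2$ is multiplication by $w_2(M)$, by the Wu formula. By duality it vanishes exactly when $M$ is spin. Choose a basis $x_1,\dots,x_{m-1}$ of $H^3(M)$. In the non-spin case, choose it so that $Sq^2x_1\neq0$ and $Sq^2x_i=0$ for $i>1$.

\begin{lemma}\label{rho}
The collapse $\lambda\colon\partial W\to S^1\wedge S^3=S^4$ extends to a map $\rho\colon W\to Z$ such that the induced map $\hat\rho\colon\widehat W\to Z/S^4$ is an isomorphism on $H^3$ and $H^5$.
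\end{lemma}

\begin{proof}
Let $v\colon W\to V=\bigvee_{m-1}S^3$ induce the classes $x_i|_W$. These vanish on the meridian, which bounds in $M$. So $v$ is null-homotopic on $S^1\vee S^3$, and $v|_{\partial W}\simeq\varphi\circ\lambda$ for some $\varphi\in\pi_4(V)=(\Z/2)^{m-1}$. If $Z_\varphi$ is the mapping cylinder of $\varphi$, we can therefore deform $v$ to an extension $\rho\colon W\to Z_\varphi$ of $\lambda$.

Consider $\rho^*\colon H^*(Z_\varphi,S^4)\to H^*(W,\partial W)$. It is an isomorphism in degree $5$ because $\lambda$ has degree one. In degree $3$ it takes the standard basis to the $x_i$, because $H^3(M)=H^3(W,\partial W)$ injects into $H^3(W)$.

Since $Sq^2$ detects $\eta$, it follows that $\varphi=0$ in the spin case, and that $\varphi$ is $\eta$ on the first sphere otherwise. The inclusion $S^4\to Z$ has the same description: in the non-spin case use the cofibre sequence $\CP^2\xrightarrow{\kappa}S^4\xrightarrow{\eta}S^3$. Hence $Z_\varphi\simeq Z$ relative to $S^4$.
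\end{proof}

\subsection{Degree two}

\begin{lemma}\label{spheres}
Every class $y\in H^2(M)=H^3(\Sigma M)$ is induced by a map $\Sigma M\to S^3$.
\end{lemma}

\begin{proof}
Suppose that $M$ is spin. Let $Q\subset M\setminus *$ be a closed oriented $3$-manifold dual to $y$, the zero set of a generic section of a complex line bundle. Since $w_2(M)=0$ and $w_2(Q)=0$, the normal bundle of $Q$ in $(M\setminus *)\times\mathbb R$ is spin. It is therefore trivial, as $BSpin(3)$ is $3$-connected. The Pontryagin--Thom collapse is the required map.

Suppose that $M$ is not spin. Write $M=M_0\cup_\phi e^5$, where $M_0$ is the complement of an open disc. The only obstruction to inducing $y$ by a map $f\colon\Sigma M_0\to S^3$ lies in $H^5(\Sigma M_0;\pi_4(S^3))=H^4(M;\Z/2)=0$. Let $g\colon M_0\to S^3$ induce $x_1$. As $Sq^2x_1\ne0$, this map does not extend over $M$, so $g\circ\phi=\eta$. Both $f$ and $f+\eta\circ\Sigma g$ induce $y$, and their composites with $\Sigma\phi$ differ by $\eta^2$. So one of them extends over $\Sigma M$.
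\end{proof}

\begin{lemma}\label{moore}
If $c$ is prime to $6$, some map $\Sigma M\to P^3(c)$ is an isomorphism on $H_2$.
\end{lemma}

\begin{proof}
Let $K=K(\Z/c,1)$ be the infinite lens space, with $2$-skeleton $P^2(c)$. The reduced homology of $\Sigma K$ is $\Z/c$ in each positive even degree and zero otherwise. Doubling in $\Z/c$ induces a self-map $\psi$ of $\Sigma K$ that acts on $H_{2j}$ by $2^j$. Using the suspension coordinate to subtract maps, form $(\psi-4)\circ(\psi-8)$. It acts by the unit $12$ on $H_2$ and by zero on $H_4$ and $H_6$. Its mapping telescope $K'$ is simply connected, and $P^3(c)\to\Sigma K\to K'$ is a homology isomorphism through degree $7$. Since $\Sigma M$ has dimension $6$, the composite $\Sigma M\to\Sigma K\to K'$ lifts up to homotopy to $P^3(c)$.
\end{proof}

To use maps defined only after suspension, we pass to the James construction $JX\simeq\Omega\Sigma X$, the free topological monoid on a connected based complex $X$ \cite{James}. A based map $u\colon X\to G$ extends to a homomorphism $\bar u\colon JX\to G$. So a based map $\theta\colon X'\to JX$ induces
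\[
\theta^\sharp\colon\Map^*(X,G)\to\Map^*(X',G),\qquad u\mapsto\bar u\circ\theta.
\]
Under $\Map^*(-,G)\simeq\Map^*(\Sigma-,BG)$, this is composition with the adjoint $\Sigma X'\to\Sigma X$ of $\theta$. We write $\theta^*\colon\widetilde H^*(X)\to\widetilde H^*(X')$ for the homomorphism induced by the adjoint.

\begin{proposition}\label{r}
If $c$ is prime to $6$, the projection $T\to S^1\subset Y$ extends to a map $r\colon M\to JY$ such that the induced map $\hat r\colon\widehat W\to J(Y/S^1)$ gives an isomorphism $\hat r^*\colon H^2(Y/S^1)\to H^2(\widehat W)$.
\end{proposition}

\begin{proof}
Multiply the map of Lemma \ref{moore} by an integer, so that it takes the class of the core of $T$ to that of $S^1\subset Y$. Add the maps of Lemma \ref{spheres} for $m-1$ classes forming a basis of $H^2(M)$ modulo torsion. The sum $\Sigma M\to\Sigma Y$ is an isomorphism on $H_2$ and $H_3$, hence on $H^3$. Let $r$ be its adjoint. Since $T\simeq S^1$ and $\pi_1(JY)=H_1(Y)$, we can deform $r$ to agree with the projection on $T$. Now apply the five lemma to the cohomology sequences of $(Y,S^1)$ and $(M,T)$.
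\end{proof}

\section{Homotopy decomposition of $\G_k(M)$ when $c$ is prime to $6$}\label{s-main}

We now multiply the three maps together.

\begin{theorem}\label{main}
If $c$ is prime to $6$, then for every integer $k$
\[
\G_k(M)\simeq\G_k(P^4(c))\times F_k(A)\times(\Omega^2G)^{m-1}\times(\Omega^3G)^s.
\]
\end{theorem}

\begin{proof}
Let $E$ be the space of pairs of based maps $h\colon Z\to G$ and $u\colon Y\to G$ such that
\[
h(t\wedge x)=\epsilon(x)u(t)\epsilon(x)^{-1}u(t)^{-1}\qquad(t\in S^1,\ x\in S^3).
\]
This condition says that $h|_{S^4}=\Omega\partial_k(u|_{S^1})$. An extension of $h|_{S^4}$ over the cone $CA$ is a null-homotopy of $h|_{S^4}\circ\kappa$. There is no condition on the wedge summands $S^2$ of $Y$ and $S^3$ of $Z$. Hence
\[
E=F_k(A)\times(\Omega^2G)^{m-1}\times(\Omega^3G)^s.
\]

Define $\Theta\colon E\times\Gamma_P\to\Gamma_M$ by the pointwise product of functions on $W$
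\begin{equation}\label{Theta}
\Theta(h,u,g)=(h\circ\rho)\cdot(r^\sharp u)\cdot(g\circ q).
\end{equation}
At $(t,x)\in\partial W$ this function takes the value
\[
\epsilon(x)u(t)\epsilon(x)^{-1}u(t)^{-1}\cdot u(t)\cdot\epsilon(x)g(*)\epsilon(x)^{-1}
=\epsilon(x)\,u(t)g(*)\,\epsilon(x)^{-1}.
\]
So $\Theta$ does land in $\Gamma_M$, and the following square commutes:
\[
\begin{array}{ccc}
E\times\Gamma_P&\xrightarrow{\ \Theta\ }&\Gamma_M\\
\big\downarrow&&\big\downarrow\\
\Omega G\times G&\xrightarrow{\ \cong\ }&\mathcal LG.
\end{array}
\]
The bottom map is multiplication, a homeomorphism of connected spaces. The left map is $(h,u,g)\mapsto(u|_{S^1},g(*))$. Both vertical maps are fibrations, by Lemma \ref{model} and because $S^4\subset Z$ and $S^1\subset Y$ are cofibrations. It remains to compare the fibres over the constant loop $1$.

The left fibre is $\Map^*(X,G)$, where
\[
X=Z/S^4\ \vee\ Y/S^1\ \vee\ U/S^3,
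\]
and the right fibre is $\Map^*(\widehat W,G)$. The map between them is $\theta^\sharp$, where
\[
\theta=\hat\rho\cdot\hat r\cdot\hat q\colon\widehat W\to JX
\]
and $\hat q\colon\widehat W\to U/S^3$ is induced by $q$. The three summands of $X$ have their reduced cohomology in degrees $\{3,5\}$, $\{2\}$ and $\{4\}$ respectively, and $\theta^*$ restricts on them to $\hat\rho^*$, $\hat r^*$ and $\hat q^*$. The reduced cohomology of $\widehat W$ lies in degrees $2$ to $5$. So $\theta^*$ is an isomorphism by Lemma \ref{rho}, Proposition \ref{r} and Lemma \ref{q}.

The adjoint $\Sigma\widehat W\to\Sigma X$ is a map of simply connected finite complexes, and is therefore a homotopy equivalence. Hence $\theta^\sharp$ and $\Theta$ are weak equivalences. The source and target of $\Theta$ are built from mapping spaces of finite complexes by homotopy pullbacks, so they have the homotopy type of $CW$-complexes \cite{Milnor}. Thus $\Theta$ is a homotopy equivalence, and Lemma \ref{model} completes the proof.
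\end{proof}

\section{The case when $c$ is divisible by $3$}\label{s-odd}

The prime $3$ was excluded only through Lemma \ref{moore}. One more suspension removes the restriction.

\begin{lemma}\label{moore3}
For every odd $c$, some map $\Sigma^2M\to P^4(c)$ is an isomorphism on $H_3$.
\end{lemma}

\begin{proof}
The lens space $L=S^5/(\Z/c)$, for the diagonal action, is the $5$-skeleton of $K(\Z/c,1)$. So it suffices to treat $M=L$. Let $\pi\colon L\to\CP^2$ and $\chi\colon S^5\to\CP^2$ be the projections. Raising coordinates to the $c$-th power defines maps $\mu\colon\CP^2\to\CP^2$ and $w\colon L\to S^5$ with $\mu\pi=\chi w$ and $\deg w=c^2$. Choose $w'\colon L\to S^5$ of degree $c$. Then $\Sigma w\simeq c\,\Sigma w'$ by Hopf's theorem.

Since $\eta^*\colon\pi_4(S^3)\to\pi_5(S^3)$ is onto, the degree on the bottom cell identifies $[\Sigma\CP^2,S^3]$ with $2\Z$. The element $e$ of degree $2$ therefore satisfies $e\circ\Sigma\mu=ce$. In the abelian group $[\Sigma L,S^3]$, put
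\[
f=e\circ\Sigma\pi-e\circ\Sigma(\chi w').
\]
Then $cf=e\circ\Sigma(\mu\pi)-e\circ\Sigma(\chi w)=0$. Also $f$ induces twice a generator of $H^3(\Sigma L)=\Z/c$, which is again a generator.

The composite of $f$ with the power map $c$ of $S^3$ is $cf$. A null-homotopy of it gives a map $\Sigma^2L\to S^3\cup_ce^4$ whose composite with the pinch map is $\pm\Sigma f$. This map is an isomorphism on $H^4$, hence on $H_3$.
\end{proof}

\begin{theorem}\label{odd}
For every odd $c$, the equivalence of Theorem \ref{main} holds after looping once.
\end{theorem}

\begin{proof}
Repeat the proof of Proposition \ref{r} with Lemma \ref{moore3} and the suspensions of the maps of Lemma \ref{spheres}. This gives $r\colon\Sigma M\to J\Sigma Y$ extending the suspended projection $\Sigma T\to\Sigma S^1$, with $\hat r^*$ an isomorphism on $H^3$. Now $r^\sharp$ maps $\Omega\Map^*(Y,G)$ to $\Omega\Map^*(M,G)$.

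Formula \eqref{Theta}, with the same boundary calculation, defines a map $\Omega E\times\Omega\Gamma_P\to\Omega\Gamma_M$ of fibrations over $\Omega\mathcal LG$. This base is connected because $G$ is $2$-connected. The map of fibres is $\theta^\sharp$ for $\theta=\Sigma\hat\rho\cdot\hat r\cdot\Sigma\hat q\colon\Sigma\widehat W\to J\Sigma X$, and $\theta^*$ is an isomorphism as before.
\end{proof}

\section{Comparison with the untwisted decomposition}\label{s-compare}

We first recover \eqref{claim} when the twisting vanishes, and then show that the twisting can be seen in homotopy groups.

\begin{corollary}\label{untwisted}
If $\gcd(N,c)$ divides $k$, then $\Omega\G_k(M)\simeq\Omega\Pi_k$. If moreover $c$ is prime to $6$, then $\G_k(M)\simeq\Pi_k$.
\end{corollary}

\begin{proof}
After changing $k$ by a multiple of $c$, we may assume that $N$ divides $k$. Then \eqref{twist} is null-homotopic, so $F_k(A)\simeq\Omega G\{c\}\times\Omega\Map^*(A,G)$. Apply Theorems \ref{main} and \ref{odd}.
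\end{proof}

We use the following results of Bott; see \cite{Bott}. For $2\le j<2p$, the group $\pi_j(SU(p))$ is $\Z$ for odd $j$ and zero for even $j$, while $\pi_{2p}(SU(p))\cong\Z/p!$. If $i,j\geq1$ and $i+j+1=p$, then the Samelson product of generators of $\pi_{2i+1}(SU(p))$ and $\pi_{2j+1}(SU(p))$ is $i!\,j!$ times a generator of $\pi_{2p}(SU(p))$.

\begin{theorem}\label{false}
Let $p\geq5$ be a prime dividing $c$ but not $k$, and let $p^a$ be the largest power of $p$ dividing $c$. Put $G=SU(p)$ and $n=2p-5$. Then $\pi_n(\G_k(M))$ has an element of order $p^{a+1}$, and $\pi_n(\Pi_k)$ has none. In particular, $\Omega^i\G_k(M)\not\simeq\Omega^i\Pi_k$ for $0\le i\le3$.
\end{theorem}

\begin{proof}
Localize all groups at $p$. By definition, $F_k(A)$ is also the homotopy fibre of
\[
(c,\ \kappa^*\circ\Omega\partial_k)\colon\Omega G\longrightarrow\Omega G\times\Map^*(A,G).
\]
So $\pi_n(F_k(A))$ contains the cokernel of this map on $\pi_{n+1}$. As $\eta$ has order two, $\kappa^*$ embeds $\pi_{n+1}(\Omega^4G)=\pi_{2p}(G)=\Z/p$ in $\pi_{n+1}(\Map^*(A,G))$. The quotient is zero if $A=S^4$, and is $\pi_{2p-2}(G)=0$ if $A=\CP^2$. Thus
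\begin{equation}\label{topcell}
\pi_{n+1}(\Map^*(A,G))\cong\Z/p.
\end{equation}
On $\pi_{n+1}(\Omega G)=\pi_{2p-3}(G)=\Z_{(p)}$, the map $\Omega\partial_k$ is the Samelson product with $\epsilon$, up to sign. By Bott's formula with $i=1$ and $j=p-2$, the cokernel is
\[
(\Z_{(p)}\oplus\Z/p)\big/\big\langle(c,\ k\,(p-2)!)\big\rangle\cong\Z/p^{a+1},
\]
since $k\,(p-2)!$ is a unit modulo $p$. By Theorem \ref{intro-main}, this is a subgroup of $\pi_n(\G_k(M))$.

Now consider $\pi_n$ of the factors of $\Pi_k$. For $\Omega^2G$ and $\Omega^3G$ it is $\Z_{(p)}$ and $0$. For $\Omega\Map^*(A,G)$ it is $\Z/p$, by \eqref{topcell}. For $\Omega G\{c\}$ it is $[P^{2p-3}(c),G]=\Z/p^a$. Finally, Lemma \ref{model} gives an exact sequence
\[
\Z/p^a=[P^{2p-1}(c),G]\longrightarrow\pi_n(\G_k(P^4(c)))\longrightarrow\pi_n(G)=\Z_{(p)}.
\]
Hence $p^a$ annihilates the torsion of $\pi_n(\Pi_k)$. The last assertion follows because $n\geq5$.
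\end{proof}

The smallest example is a nontrivial $SU(5)$-bundle over the spin manifold $S^5/(\Z/5)$. There $\pi_5$ of the gauge group has an element of order $25$, which \eqref{claim} forbids. The connected sum with the nontrivial $S^3$-bundle over $S^2$ gives a non-spin example.

The triple-loop version of \eqref{claim} for stably parallelizable manifolds, \cite[Theorem 1.2]{Huang}, fails as well. The lens space $L(7;1,2,3)$ is spin and has $p_1=1+4+9=0$ in $H^4\cong\Z/7$. It is therefore stably parallelizable, and Theorem \ref{false} applies to it with $p=7$.

\begin{remark}\label{gap}
The error in \cite{Huang} lies in the general splitting proposition of its Section 2. The proof identifies $\Omega^{i+1}\Map^*_\alpha(M,BG)$ with a space of based maps $\Sigma^{i+1}M\to BG$, for an arbitrary component $\alpha$. This is valid for the trivial component. Over a $4$-manifold it is valid for all components, since the coaction $M\to M\vee S^4$ makes them equivalent \cite{So}. Over a $5$-manifold the bundle is concentrated along a circle rather than at a point, and a based gauge transformation need not be trivial on that circle. Its commutator with the clutching function is what \eqref{twist} records.
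\end{remark}

\end{document}
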